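\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\def\R{\mathbb{R}}\def\D{\mathbb{D}}\def\E{\mathbb{E}}\def\F{\mathbb{F}}
\def\P{\mathbb{P}}\def\U{\mathbb{U}}\def\Z{\mathbb{Z}}\def\Sb{\mathbb{S}}\def\Hb{\mathbb{H}}
\def\Fc{\mathcal{F}}\def\Gc{\mathcal{G}}\def\Lc{\mathcal{L}}\def\Pc{\mathcal{P}}
\def\Tc{\mathcal{T}}\def\Mc{\mathcal{M}}\def\Bc{\mathcal{B}}
\def\Om{\Omega}\def\om{\omega}\def\eps{\varepsilon}\def\x{\times}
\def\Lh{\widehat{L}}\def\Lt{\widetilde{L}}\def\one{\mathbf{1}}\def\ee{\mathsf{e}}
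\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Mean-field Bank--El Karoui representation\\ with a general common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Tan and Zou proved a mean-field version of Bank--El Karoui's representation theorem for continuous data, when the common noise is generated by a countable partition and the interaction goes through the running maximum of the signal process. We allow interaction through the conditional law of the whole signal, and we determine for which common noises the theorem holds. The answer is given by an index $\rho\in[0,1]$ of the filtration and the common noise. All tight continuous models have a strong solution if and only if $\rho=0$. This covers a Brownian common noise seen through a noisy observation. For a class of Lipschitz models, the threshold on the Lipschitz constant is exactly $1/\rho$. Models with pathwise, right-continuous data have a weak solution for every countably generated common noise. The proofs rest on a quantitative stability estimate for the signal which needs no path regularity.
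\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60G40, 60G07, 91A16, 93E20

\section{Introduction}

Fix a horizon $T\in(0,\infty]$ and a complete probability space $(\Om,\Fc,\P)$, with a filtration $\F=(\Fc_t)_{t\in[0,T)}$ that is right-continuous and complete. Write $\Tc$ for the set of $[0,T]$-valued stopping times. To an optional process $Y$ and a random field $f$ increasing in its last variable, the theorem of Bank and El Karoui \cite{BK} associates an optional process $L$, called the \emph{signal}, such that
\begin{equation}\label{eq:BEK}
Y_\tau=\E\Big[\int_\tau^T f\Big(t,\sup_{s\in[\tau,t)}L_s\Big)dt\,\Big|\,\Fc_\tau\Big],\qquad \tau\in\Tc .
\end{equation}
The level passage times of $L$ solve optimal stopping problems, and its running maximum $\Lh_t:=\sup_{s\in[0,t)}L_s$ solves problems of singular control and consumption \cite{Bank,BF}. See \cite{BB} for an extension to Meyer $\sigma$-fields.

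He, Tan and Zou \cite{HTZ} let $(Y,f)$ depend on a random measure $m$, which has to be the conditional law of a functional of $\Lh$ given a common noise $\sigma$-field $\Gc\subset\Fc$. A solution yields strong equilibria of several mean-field games (MFGs) at once. Their main existence result \cite[Theorem 2.1]{HTZ} requires no monotonicity in $m$, but it has three restrictions. The $\sigma$-field $\Gc$ is generated by a countable partition, which rules out Brownian motion. The interaction sees only $\Lh$, although the problem posed in their introduction involves the law of $L$. And $Y$ has upper semi-continuous (u.s.c.) paths. The later existence theorem of Ferrari and Pajola \cite{FP} for randomized equilibria of stopping games keeps the hypothesis on $\Gc$.

Some hypothesis on $\Gc$ is to be expected. Carmona, Delarue and Lacker \cite{CDL} showed that MFGs with common noise can lack strong solutions, and they constructed weak ones in \cite{CDL,CDLt}. Tangpi and Wang \cite{TW} obtain strong solutions by conditioning only on the current value of the noise. For Bayesian games with finitely many players, absolute continuity of information is a classical sufficient condition for existence, due to Milgrom and Weber \cite{MW}, and Hellman and Levy \cite{HL} relate existence to the structure of common knowledge.

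Our first contribution is to lift the last two restrictions and to replace the first by a necessary and sufficient condition. We define an index $\rho\in[0,1]$ of the pair $(\F,\Gc)$, and show in Theorem \ref{thm:main} that all tight continuous models are solvable if and only if $\rho=0$. Under mild assumptions, the condition remains necessary for models that depend on $m$ only through its realization $m(\om)$. Our second contribution concerns the case $\rho>0$, which includes a fully observed Brownian noise. Theorem \ref{thm:lip} gives strong solutions for Lipschitz constants below $1/\rho$ and counterexamples above $1/\rho$. Theorem \ref{thm:weak} gives weak solutions without any smallness condition, a question set aside in \cite[Remark 2.4]{HTZ}.

The common tool is a stability theorem for \eqref{eq:BEK}. Theorem 3.1 of \cite{HTZ} gives convergence of $\Lh$ by a compactness argument, and an example there shows that $L$ need not converge pointwise. We prove an explicit inequality, and deduce that $L$ does converge in the hypograph topology.

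Section \ref{sec:main} states the results and gives an application. Section \ref{sec:stab} treats stability, and Section \ref{sec:proofs} contains the proofs of the existence theorems. The published results that we use are recalled in the appendices.

\section{The mean-field representation with a general common noise and its applications}\label{sec:main}

\subsection{Preliminaries and formulation}

We write $\|\cdot\|$ for the norm of $L^2(\P)$, and set
\[
[x]_c:=(-c)\vee x\wedge c,\qquad \nu(dt):=e^{-t}dt,\qquad \|Z\|_\nu^2:=\E\int_0^T|Z_t|^2\nu(dt).
\]
For a $\sigma$-field $\mathcal H$, let $\Bc(\mathcal H)$ be the set of $\mathcal H$-measurable random variables with values in $[-1,1]$. We call $\mathcal H$ \emph{separable} if it is countably generated up to null sets. A function of $(\om,x)$ is \emph{Carath\'eodory} if it is measurable in $\om$ and continuous in $x$.

A pair $(Y,f)$ is \emph{admissible} if it satisfies the hypotheses of Bank--El Karoui's theorem (Appendix \ref{app:BEK}). For two admissible pairs and $\ell\in\R$, put
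\[
J_\ell(\tau):=\E\Big[Y_\tau-\int_\tau^Tf(t,\ell)dt\Big],\qquad
\delta_\ell\big((Y,f),(Y',f')\big):=\sup_{\tau\in\Tc}|J_\ell(\tau)-J'_\ell(\tau)|,
\]
where $J'_\ell$ corresponds to $(Y',f')$.

Let $\Delta:=\{(s,t):-1<s<t<T,\ t>0\}$. For $l:[0,T)\to[-\infty,\infty]$ and $(s,t)\in\Delta$, let
\[
M_l(s,t):=\sup\{l_r: s<r<t,\ r\ge0\}.
\]
For $s<0$ this is the running maximum $\hat l_t$. Let $\U$ be the set of u.s.c.\ functions $l$, with the metric
\[
d(l,l'):=\int_\Delta\big|\arctan M_l(s,t)-\arctan M_{l'}(s,t)\big|e^{-t}\,ds\,dt .
\]
This is the hypograph topology \cite{Ver}, and $\U$ is compact (Lemma \ref{lem:U}). We view an optional process $L$ as a $\U$-valued random variable through the u.s.c.\ envelope of its paths, which has the same function $M_L$. By the projection theorem, $M_L(s,t)$ is $\Fc_t$-measurable.

Let $\D$ be the Skorokhod space of c\`adl\`ag paths on $[0,T]$ (on $[0,\infty)$ if $T=\infty$) with values in a Polish space. Fix an arbitrary $\sigma$-field $\Gc\subset\Fc$. For a Polish space $E$, let $\Mc$ be the set of $\Gc$-measurable random variables with values in $\Pc(E)$, endowed with convergence in probability. A \emph{model} consists of $E$, a family $(X^m,Y^m,f^m)_{m\in\Mc}$ and a map $\Psi$ satisfying the following conditions.

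\begin{assumption}\label{ass}
$\mathrm{(i)}$ Each $X^m$ is adapted with paths in $\D$, and each $(Y^m,f^m)$ is admissible. Its signal is denoted by $L^m$.

\noindent$\mathrm{(ii)}$ If $m^n\to m$, then $X^{m^n}\to X^m$ in probability and $\delta_\ell((Y^{m^n},f^{m^n}),(Y^m,f^m))\to0$ for all $\ell$.

\noindent$\mathrm{(iii)}$ $\Psi:\Om\x\D\x\Sb\to E$ is Carath\'eodory, where $\Sb\subset\U$ is Borel and $L^m\in\Sb$ a.s.\ for each $m$.
\end{assumption}

By Theorem \ref{thm:stab}, $L^m$ is unique as an element of $\U$. A (strong) \emph{solution} is a couple $(L,m)$ with $m\in\Mc$ such that
\begin{equation}\label{eq:MF}
L\text{ is a signal of }(Y^m,f^m)\qquad\text{and}\qquad m=\Lc\big(\Psi(X^m,L)\,\big|\,\Gc\big).
\end{equation}
A model is \emph{tight} if the laws of $(X^m,L^m)$, $m\in\Mc$, are tight in $\D\x\Sb$ and, in case $T<\infty$, $X^m_T=X^m_{T-}$. When $\Sb=\U$, this is a condition on $X^m$ alone.

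As in \cite{HTZ}, the data may depend on the random variable $m$ as a whole. In games, the payoff usually depends on its realization, as in the next definition.

\begin{definition}\label{def:path}
A pathwise model is given by a Carath\'eodory map $\Psi:\Om\x\U\to E$ and measurable real functions $\bar Y_t(\om,\mu)$ and $\bar f(t,\om,\mu,\ell)$, $\mu\in\Pc(E)$, such that:
\begin{itemize}
\item $\bar Y$ is u.s.c.\ in $t\in[0,T]$, continuous in $\mu$ uniformly in $t$, and bounded in absolute value by an integrable function of $\om$, with $\bar Y_T=0$;
\item $\bar f$ is continuous in $\mu$ and is an increasing bijection of $\R$ in $\ell$, with $\E\int_0^T\sup_\mu|\bar f(t,\mu,\ell)|dt<\infty$ for all $\ell$.
\end{itemize}
Then $X^m$ is a fixed constant, and $Y^m$, $f^m(\cdot,\ell)$ are the optional projections of $\bar Y(m)$, $\bar f(\cdot,m,\ell)$.
\end{definition}

An admissible version of $f^m$ is obtained by integrating $\bar f(t,\om,m(\om),\cdot)\in C(\R)$ against its regular conditional law given the optional $\sigma$-field, under $\nu\otimes\P$. Fatou's lemma and dominated convergence then show that a pathwise model is a tight model. If $\bar Y(m)$ and $\bar f(\cdot,m,\ell)$ are already optional, the projections change nothing.

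\begin{definition}\label{def:rho}
The index $\rho=\rho(\F,\Gc)$ is the smallest $r\ge0$ with the following property: for all $t<T$ and $\eps>0$ there is a finite-dimensional subspace $V\subset L^2(\Gc)$ such that
\[
\dist\big(\E[\eta|\Gc],V\big)\le r\|\eta\|+\eps\qquad\text{for all }\eta\in\Bc(\Fc_t).
\]
\end{definition}

Clearly $\rho\le1$. Moreover $\rho=0$ if and only if $\{\E[\eta|\Gc]:\eta\in\Bc(\Fc_t)\}$ is totally bounded in $L^2$, or equivalently in $L^1$, for every $t<T$.

\begin{example}\label{ex}
Let $B,W$ be independent Brownian motions.

(i) Suppose that, for each $t<T$, the joint law of $\Fc_t$ and $\Gc$ has a density $p_t$ with respect to the product of its marginals. This is the condition of \cite{MW}. Then $\E[\eta|\Gc]=\int p_t(\om,\cdot)\eta(\om)\P(d\om)$. Approximating $p_t$ in $L^1$ by finite sums of products gives $\rho=0$. This covers countable partitions. By the Cameron--Martin theorem, it also covers $\Gc=\sigma(B)$ with $\F$ generated by $\int_0^tB_sds+W_t$.

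(ii) Let $\Gc=\bigvee_t\Gc_t$, where $\Gc_t\subset\Fc_t$ and $\E[\eta|\Gc]=\E[\eta|\Gc_t]$ for $\eta\in\Bc(\Fc_t)$. The image of $\Bc(\Fc_t)$ is then $\Bc(\Gc_t)$. So $\rho=0$ if every $\Gc_t$, $t<T$, is purely atomic, as for a countable Markov chain moving at integer times with $T=\infty$. Otherwise a Rademacher sequence shows that $\rho=1$.

(iii) If $\Gc=\sigma(B)$ and $\F$ is generated by $rB+\sqrt{1-r^2}\,W$, $r\in[0,1]$, then $\rho=r$. The upper bound is Gebelein's inequality, with $V$ the constants. For the lower bound, take truncated Wiener integrals of an orthonormal sequence.
\end{example}

\subsection{Existence and uniqueness results}

\subsubsection{A setting with continuous data}

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{itemize}
\item[$\mathrm{(a)}$] $\rho(\F,\Gc)=0$.
\item[$\mathrm{(b)}$] For every tight model, the mean-field representation \eqref{eq:MF} has a solution.
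\end{itemize}
If $\Gc$ is separable and $\Fc_0\cap\Gc$ is $\P$-trivial, they are also equivalent to:
\begin{itemize}
\item[$\mathrm{(c)}$] For every pathwise model, \eqref{eq:MF} has a solution.
\end{itemize}
When $\rho>0$, the counterexamples to $\mathrm{(b)}$ and $\mathrm{(c)}$ can be chosen with $E$ compact, $Y^m=0$ and $f^m(t,\ell)=e^{-t}(\ell-z^m_t)$, where $|z^m|\le1$, and with interaction through $\Lh$ only.
\end{theorem}

\begin{remark}\label{rem:compare}
(i) Theorem 2.1 of \cite{HTZ} assumes that all the relevant conditional laws lie in a convex compact set $K\subset\Mc$. Step 1 in Section \ref{sec:suff} gives a solution under that assumption for any $\Gc$ and without path regularity. Indeed, take $\Sb=\{l:\hat l\text{ is finite on }(0,T)\}$. On this set $l\mapsto\hat l$ is continuous for the L\'evy metric, by Lemma \ref{lem:U}. The real role of the countable partition is to produce $K$ from tightness, and Theorem \ref{thm:main} identifies when tightness suffices. Assumption \ref{ass}(ii) is also weaker than the continuity assumed in \cite{HTZ}, since
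\[
\delta_\ell\le\E\Big[\sup_t|Y_t-Y'_t|+\int_0^T|f-f'|(t,\ell)dt\Big].
\]

(ii) The map $\Psi$ may now involve, for instance, averages of the maxima of $L$ over moving windows. It cannot in general involve time integrals of functions of $L_t$, even without randomness. Let $T=1$, $E=[0,1]$, $Y^m=0$, and let $x$ be the mean of $m$. Put $f^m(t,\ell)=\ell+\cos(t/x)$ if $x>0$ and $f^m(t,\ell)=\ell$ if $x=0$. Assumption \ref{ass}(ii) holds, and $L^m=0$ if $x=0$. Comparing \eqref{eq:BEK} at times $s<u$ gives $\int_s^uf^m(t,L^m_s)dt\le0$, so $L^m_s\le-\cos(s/x)$ if $x>0$. With $c:=\inf_{0<x\le1}\int_0^1\cos^+(t/x)dt>0$ and $\Psi(l):=(1-c^{-1}\int_0^1 (l_t^-\wedge1)dt)^+$, there is no solution.
\end{remark}

\subsubsection{A setting with Lipschitz data}

We next consider the interaction of \cite[Theorem 2.3]{HTZ}, where $\Gc$ was trivial. Let $E=\U$ and $\Psi(\om,x,l)=l$. Let $\phi:\R\to\R$ be bounded, nondecreasing and $1$-Lipschitz, extended to $\pm\infty$ by its limits, and put $m_t(\phi):=\int\phi(\hat l_t)m(dl)$. Let $\Hb:=L^2([0,T),\nu;L^2(\Gc))$, with norm $\|\cdot\|_\nu$.

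A \emph{$\Lambda$-Lipschitz model} is given by $\phi$ and admissible pairs $(Y,f^a)_{a\in\Hb}$ such that $\ell\mapsto f^a(t,\ell)-e^{-t}\ell$ is nondecreasing and
\[
\Big\|\sup_{\ell}e^{t}\big|f^a(t,\ell)-f^{a'}(t,\ell)\big|\Big\|_\nu\le\Lambda\|a-a'\|_\nu,\qquad a,a'\in\Hb .
\]
Its data are $Y^m:=Y$ and $f^m:=f^{m_\cdot(\phi)}$, with $X^m$ a fixed constant. It is a tight model, because $l\mapsto\phi(\hat l)$ is bounded and continuous from $\U$ to $L^2(\nu)$.

\begin{theorem}\label{thm:lip}
Let $\Gc$ be arbitrary.

\noindent$\mathrm{(i)}$ If $\Lambda\rho<1$ or $\Lambda\le1$, every $\Lambda$-Lipschitz model has a solution. It is unique if $\Lambda<1$.

\noindent$\mathrm{(ii)}$ If $\Lambda\rho>1$, some $\Lambda$-Lipschitz model has no solution.
\end{theorem}

Thus the threshold in Example \ref{ex}(iii) is $1/r$. We do not decide the critical case $\Lambda\rho=1$ with $\rho<1$.

\subsubsection{A setting with an enlarged probability space}

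\begin{theorem}\label{thm:weak}
Let $\Gc$ be separable, and consider a pathwise model in which $\bar Y$ is right-continuous in $t$. There is an extension $(\bar\Om,\bar\Fc,\bar\P)$ of $(\Om,\Fc,\P)$, with a filtration $\bar\F\supset\F$ satisfying the usual conditions and a $\sigma$-field $\bar\Gc$, on which the model has a solution $(L,m)$. Moreover $\bar\Gc=\Gc\vee\sigma(m)$, and
\begin{equation}\label{eq:compat}
\bar\E[\xi|\bar\Fc_t]=\E[\xi|\Fc_t],\qquad \bar\E[\xi|\bar\Gc]=\E[\xi|\Gc],\qquad \xi\in L^1(\Fc),\ t<T.
\end{equation}
If $\Gc$ is generated by an $\F$-L\'evy process, one can also arrange that $m(\varphi)$ is $\bar\Fc_t$-measurable for each $\varphi\in C_b(E)$ such that $\varphi(\Psi(L'))$ is $\Fc_t$-measurable for all $\F$-optional $L'$.
\end{theorem}

By \eqref{eq:compat}, the extension gives no new information on the original randomness. The last assertion says that the flow of the mean-field term remains observable. By Theorem \ref{thm:main}(c), the extension cannot in general be avoided.

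\subsection{An application in mean-field games}

Consider populations $\ell\in\R$, weighted by an atomless probability measure $\lambda$. Let $E:=\D\x L^0(\lambda;[0,T])$, where the second factor carries convergence in $\lambda$-measure. Given $m\in\Mc$, an agent of population $\ell$ maximizes $\E[Y^m_\tau+\int_0^\tau f^m(t,\ell)dt]$ over $\tau\in\Tc$.

\begin{proposition}
Let $\rho=0$ and let Assumption \ref{ass}$\mathrm{(i)}$--$\mathrm{(ii)}$ hold. Suppose that the processes $X^m$ have tight laws and no jump at $T$. Then there are $m\in\Mc$ and stopping times $\tau_\ell$, each optimal for population $\ell$ given $m$, such that $m=\Lc((X^m,(\tau_\ell)_\ell)|\Gc)$.
\end{proposition}

\begin{proof}
Put $\tau_\ell(l):=\inf\{t>0:\hat l_t>\ell\}\wedge T$. If $l^n\to l$, then $\hat l^n_t\to\hat l_t$ for a.e.\ $t$, so $\tau_\ell(l^n)\to\tau_\ell(l)$ for all but countably many $\ell$. Hence $\Psi(x,l):=(x,(\tau_\ell(l))_\ell)$ is continuous on $\D\x\U$. Apply Theorem \ref{thm:main}, and Lemma \ref{lem:regret} for optimality.
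\end{proof}

\section{A stability analysis of the signal process}\label{sec:stab}

\begin{theorem}\label{thm:stab}
Let $L,L'$ be signals of admissible pairs $(Y,f)$, $(Y',f')$, and let $\delta_\ell$ be the distance between these pairs.

\noindent$\mathrm{(i)}$ Fix $s\in[0,T)$ and $\ell\in\R$. For $t\in(s,T)$ put $A_t:=\sup_{[s,t)}L$ and $A'_t:=\sup_{[s,t)}L'$, and let $S_\ell:=\{A\wedge A'\le\ell<A\vee A'\}$. Then
\begin{equation}\label{eq:stab}
\E\int_s^T\one_{S_\ell}\Big(|f(t,A_t)-f(t,\ell)|+|f'(t,A'_t)-f'(t,\ell)|\Big)dt\le2\delta_\ell .
\end{equation}

\noindent$\mathrm{(ii)}$ If $L^n$ is a signal of an admissible pair $(Y^n,f^n)$ and $\delta_\ell((Y^n,f^n),(Y,f))\to0$ for all $\ell$, then $\E[d(L^n,L)]\to0$. In particular the signal is a.s.\ unique in $\U$.

\noindent$\mathrm{(iii)}$ Suppose that $f(t,\ell)-e^{-t}\ell$ and $f'(t,\ell)-e^{-t}\ell$ are nondecreasing in $\ell$. Then
\[
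\big\|[\Lh]_c-[\Lh']_c\big\|_\nu^2\le2\int_{-c}^c\delta_\ell\,d\ell,\qquad c>0 .
\]
If also $Y=Y'$, then $\|\Lh-\Lh'\|_\nu\le\big\|\sup_\ell e^t|f-f'|(t,\ell)\big\|_\nu$.
\end{theorem}

The square-root rate in (iii) is optimal. For $Y=Y'=0$, $f=e^{-t}\ell$ and $f'=e^{-t}(\ell-\one_{\{t\ge u\}})$, both $\delta_\ell$ and $\|\Lh-\Lh'\|^2_\nu$ equal $\nu([u,T))$.

The proof uses the verification argument for level passage times of Bank and F\"ollmer \cite{BF}, in which we keep the remainder term.

\begin{lemma}\label{lem:regret}
With $s,\ell,A$ as above, let $\tau_\ell:=\inf\{t>s:A_t>\ell\}\wedge T$. For every $\tau\in\Tc$ with $\tau\ge s$,
\begin{gather}
\E[Y_\tau]\le\E\int_\tau^Tf(t,A_t)dt,\quad\text{with equality for }\tau=\tau_\ell,\label{eq:VI}\\
J_\ell(\tau_\ell)-J_\ell(\tau)\ge\E\int_{\tau\wedge\tau_\ell}^{\tau\vee\tau_\ell}|f(t,A_t)-f(t,\ell)|dt.\label{eq:regret}
\end{gather}
\end{lemma}

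\begin{proof}
The process $A$ is adapted, nondecreasing and left-continuous. So $\tau_\ell$ is a stopping time, and $A_t>\ell$ if and only if $t>\tau_\ell$. For $t>\tau$ we have $\sup_{[\tau,t)}L\le A_t$. Equality holds for $\tau=\tau_\ell$, because $L\le\ell$ on $[s,\tau_\ell)$. Now \eqref{eq:BEK} gives \eqref{eq:VI}, and hence
\[
J_\ell(\tau_\ell)-J_\ell(\tau)\ge\E\int_s^T\big(\one_{\{t>\tau_\ell\}}-\one_{\{t>\tau\}}\big)\big(f(t,A_t)-f(t,\ell)\big)dt .
\]
The second factor is positive exactly when $t>\tau_\ell$, which proves \eqref{eq:regret}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(i) The set $S_\ell$ is the stochastic interval between $\tau_\ell$ and $\tau'_\ell$. Add \eqref{eq:regret} for $(Y,f)$ at $\tau'_\ell$ to \eqref{eq:regret} for $(Y',f')$ at $\tau_\ell$. The left side of \eqref{eq:stab} is then at most
\begin{equation}\label{eq:rhs}
(J_\ell-J'_\ell)(\tau_\ell)-(J_\ell-J'_\ell)(\tau'_\ell)\le2\delta_\ell .
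\end{equation}

(ii) Apply (i) to $L$ and $L^n$. The weight $|f(t,A_t)-f(t,\ell)|$ does not depend on $n$ and is positive on $\{A\ne\ell\}$. Therefore $(\nu\otimes\P)(S^n_\ell\cap\{A\neq\ell\})\to0$. If $|\arctan A^n_t-\arctan A_t|>\eps$, then one of finitely many fixed levels lies strictly between $A^n_t$ and $A_t$. So $\arctan A^n\to\arctan A$ in measure, for each $s$.

For $(s,t)$ in the set $C_L$ of Lemma \ref{lem:U}, we have $M_L(s,t)=\sup_{[s^+,t)}L$, and the same holds for $L^n$. These sets have full measure, so Fubini's theorem and dominated convergence give the claim.

(iii) Take $s=0$. The integrand in \eqref{eq:stab} is at least $\one_{S_\ell}e^{-t}|A-A'|$, and
\[
\int_{-c}^c\one_{S_\ell}d\ell=\big|[A]_c-[A']_c\big|\le|A-A'|.
\]
Integration in $\ell$ gives the first bound. If $Y=Y'$, the left side of \eqref{eq:rhs} is at most $\E\int_0^T\one_{S_\ell}|f-f'|(t,\ell)dt$. Integrate in $\ell$ again, use the Cauchy--Schwarz inequality, and let $c\to\infty$.
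\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lip}}

\begin{lemma}\label{lem:seq}
If $0\le r<\rho$, there are $t_0\in(0,T)$ and a weakly null sequence $(\eta_n)\subset\Bc(\Fc_{t_0})$ such that $\|\eta_n\|\to\alpha$ and $\|\xi_n\|\to\beta>r\alpha$, where $\xi_n:=\E[\eta_n|\Gc]$.
\end{lemma}

\begin{proof}
The property in Definition \ref{def:rho} fails for some $t_0>0$ and $\eps>0$. Choose inductively $\eta'_n\in\Bc(\Fc_{t_0})$ with $\dist(\E[\eta'_n|\Gc],V_n)>r\|\eta'_n\|+\eps$, where $V_n$ is spanned by the earlier conditional expectations. Along a subsequence, $\eta'_n\to\eta'$ weakly. Then $\dist(\E[\eta'|\Gc],V_n)\to0$ and $\|\eta'_n-\eta'\|\le\|\eta'_n\|+o(1)$. A subsequence of $\eta_n:=(\eta'_n-\eta')/2$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
(i) Solutions correspond to fixed points of the bounded map
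\[
\Gamma:\Hb\to\Hb,\qquad \Gamma(a)_t:=\E[\phi(\Lh^a_t)|\Gc].
\]
By Theorem \ref{thm:stab}(iii), both $a\mapsto\phi(\Lh^a)$ and $\Gamma$ are $\Lambda$-Lipschitz. The theorems of Banach and Browder settle the case $\Lambda\le1$.

Let $|\phi|\le C$ and $\eps>0$. Choose $t_1<\dots<t_k<T$ cutting $(0,T)$ into cells of $\nu$-measure at most $\eps$, and let $V$ be given by Definition \ref{def:rho} for $(t_k,\eps)$. Suppose $\|a-a'\|_\nu\le r$, and put $\eta:=\phi(\Lh^a)-\phi(\Lh^{a'})$. Let $\eta'$ equal $\eta_{t_i}$ on the cell ending at $t_i$, and $\eta_{t_k}$ on the last cell. Since $\eta$ is a difference of monotone processes bounded by $C$, we have $\|\eta-\eta'\|_\nu\le4C\sqrt\eps$.

By Minkowski's inequality, $\E[\eta'_\cdot|\Gc]$ lies within $\rho\|\eta'\|_\nu+2C\eps$ of the finite-dimensional space of $V$-valued step functions on these cells. Hence $\Gamma(a)-\Gamma(a')$ lies within $\rho\Lambda r+8C\sqrt\eps+2C\eps$ of that space. It follows that $\chi(\Gamma(S))\le\rho\Lambda\chi(S)$ for bounded $S\subset\Hb$, where $\chi$ is the Hausdorff measure of noncompactness. If $\Lambda\rho<1$, Darbo's theorem applies on a large closed ball.

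(ii) Apply Lemma \ref{lem:seq} with $1/\Lambda<r<\rho$. Along a subsequence, the Gram matrices of $(\eta_n)$ and $(\xi_n)$ are as close as we wish to $\alpha^2I$ and $\beta^2I$ in operator norm. So $\xi_n\mapsto\eta_n$ extends to a linear map $H$ of norm at most $1/r$ on the closed span of the $\xi_n$, with $\E[Hx|\Gc]=x$.

The closed convex hull $K$ of the $\xi_n$ is not compact, and $H(K)\subset\Bc(\Fc_{t_0})$. The Lin--Sternfeld theorem gives a Lipschitz map $S:K\to K$ without fixed points. Replacing $S$ by $(1-\theta)I+\theta S$ with $\theta>0$ small, we may assume $\Lip(S)\le\Lambda r$. Let $\Pi$ be the metric projection onto $K$, and let $\bar a$ be the $\nu$-average of $a$ over $(t_0,T)$. Put
\[
z^a_t:=-\one_{\{t<t_0\}}+\one_{\{t\ge t_0\}}HS\Pi\bar a,\qquad f^a(t,\ell):=e^{-t}(\ell-z^a_t),\qquad Y:=0,\qquad\phi:=[\,\cdot\,]_1 .
\]
This model is $\Lambda$-Lipschitz. As $z^a$ is nondecreasing, it is the signal. A solution would give $\bar a=S\Pi\bar a\in K$, which is a fixed point of $S$.
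\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: equivalence of (a) and (b)}\label{sec:suff}

Theorem \ref{thm:lip}(ii) shows that (b) implies (a). For the converse, let $\rho=0$, and put $Z^m:=(X^m,L^m)$ and $\Phi(m):=\Lc(\Psi(Z^m)|\Gc)$.

\medskip\noindent\textbf{Step 1. Reduction to compactness.}
Let $(\varphi_k)$ be a convergence determining sequence in $C_b(E)$, bounded by $1$. The map $j(\mu):=(2^{-k}\mu(\varphi_k))_k$ is an affine homeomorphism of $\Pc(E)$ onto a bounded subset of $\ell^2$. It identifies $\Mc$ with a convex subset of the Hilbert space $L^2(\Gc;\ell^2)$. By Theorem \ref{thm:stab}(ii), $\Phi$ is continuous. By Schauder's theorem, $\Phi$ has a fixed point once it maps a nonempty convex subset of $\Mc$ into a compact part of that subset. This step uses nothing about $\Gc$. We now show that $\Phi(\Mc)$ is relatively compact in $\Mc$.

\medskip\noindent\textbf{Step 2. Multiplication by a fixed variable.}
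For $t<T$ and $\xi\in\Bc(\Fc)$, the set $\{\E[\xi\eta|\Gc]:\eta\in\Bc(\Fc_t)\}$ is totally bounded in $L^2$. Indeed, we may replace $\xi$ by $\E[\xi|\Fc_t\vee\Gc]$. This is an $L^2$-limit of finite sums $\sum_ig_i\eta_i$, with $g_i$ bounded and $\Gc$-measurable and $\eta_i\in\Bc(\Fc_t)$. For such a sum the conditional expectation is $\sum_ig_i\E[\eta_i\eta|\Gc]$, which ranges over a totally bounded set since $\rho=0$. The approximation error is uniform in $\eta$.

\medskip\noindent\textbf{Step 3. Total boundedness.}
Fix $k$ and $\eps>0$. Choose a compact $K\subset\D\x\Sb$ with $\P[Z^m\notin K]\le\eps$ for all $m$. If $T<\infty$, we may assume $x_T=x_{T-}$ on $K$, since this condition is closed in $\D$. Consider the bounded continuous functions
\begin{equation}\label{eq:test}
x\mapsto\int_0^tg(u,x_u)du,\qquad l\mapsto\int_{\Delta\cap\{u<t\}}g(s,u)\arctan M_l(s,u)\,ds\,du,
\end{equation}
with $t<T$ and $g$ bounded and continuous. They separate the points of $K$, and their values at $Z^m$ are $\Fc_t$-measurable.

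The restriction of $\varphi_k\circ\Psi(\om,\cdot)$ to $K$ is a random element of the unit ball of the separable space $C(K)$. By the Stone--Weierstrass theorem it is within $\eps$, in $L^2(\Om;C(K))$, of a finite sum $\sum_i\one_{A_i}h_i$. Here $(A_i)$ is a measurable partition, and each $h_i$ is a polynomial in functions \eqref{eq:test}, truncated to $[-1,1]$. Thus
\[
\Big\|\Phi(m)(\varphi_k)-\sum_i\E[\one_{A_i}h_i(Z^m)|\Gc]\Big\|\le\eps+2\sqrt\eps,\qquad m\in\Mc .
\]
By Step 2, each coordinate of $j(\Phi(\Mc))$ is totally bounded. Hence so is $j(\Phi(\Mc))$.

\medskip\noindent\textbf{Step 4. Limits are random probability measures.}
The restriction of $\Psi(\om,\cdot)$ to $K$ is a random element of the Polish space $C(K,E)$, so it has a tight law. Evaluation is continuous, hence the laws of $\Psi(Z^m)$ are tight in $E$. These are the mean measures of the $\Phi(m)$, so the laws of the $\Phi(m)$ are tight in $\Pc(E)$.

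Suppose $j(\Phi(m^n))\to\zeta$ in $L^2$. If $C\subset\Pc(E)$ is compact and $\P[\Phi(m^n)\in C]\ge1-\eps$ for all $n$, then $\P[\zeta\in j(C)]\ge1-\eps$. So $\zeta=j(m)$ for some $m\in\Mc$. \qed

\subsection{Proof of Theorem \ref{thm:main}: the pathwise converse}

Clearly (b) implies (c). Assume now that $\rho>0$, that $\Gc$ is separable and that $\Fc_0\cap\Gc$ is trivial. We construct a pathwise model with no solution.

Let $t_0$, $(\xi_n)$ and $\beta>0$ come from Lemma \ref{lem:seq} with $r=0$. Partition $(0,T)$ into nonempty intervals $I_i=[u_i,u_{i+1})$, $i\in\Z$, with $u_0=t_0$. Define operators on $L^2(\Gc)$ by
\[
P_ix:=\frac1{\nu(I_i)}\int_{I_i}\E\big[\E[x|\Fc_t]\,\big|\,\Gc\big]\nu(dt).
\]
They are self-adjoint with $0\le P_i\le I$, and they preserve means and pointwise bounds. The quantity $\langle P_ix,x\rangle$ is the $\nu$-average of $\|\E[x|\Fc_t]\|^2$ over $I_i$. The next lemma encodes any system of equations in these operators as a representation problem.

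\begin{lemma}\label{lem:encode}
For $i\in\Z$, let $\eps_i>0$ and let $F_i:\Om\x\R^\Z\to\R$ be bounded, $\Gc$-measurable in $\om$ and continuous in the second variable. There is a pathwise model, of the form stated in Theorem \ref{thm:main}, each solution of which yields a $\Gc$-measurable $a=(a_i)_{i\in\Z}$ with
\begin{equation}\label{eq:system}
|a_i|\le\sup|F_i|,\qquad\|a_i-P_iF_i(a)\|\le\eps_i,\qquad i\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
By rescaling the coordinates, assume $|F_i|\le1$. Choose nondegenerate compact intervals $R_i\subset(0,1)$ with $\max R_i<\min R_{i+1}$. Let $z^0$ be deterministic and affine on each $I_i$, with slope $\gamma_i>0$ and with values in a compact part of the interior of $R_i$. Choose $h_i\in(0,u_i)$ with $h_i\le\eps_i^2\nu(I_i)$. Then choose $\lambda_i\in(0,\gamma_ih_i/2]$ with $z^0\pm\lambda_i\in R_i$ on $I_i$.

Let $E:=[-1,1]^\Z$ and $\bar Y:=0$, and let $a(\mu)$ be the barycentre of $\mu\in\Pc(E)$. Put $\bar f(0,\mu,\ell):=\ell$ and, for $t\in I_i$,
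\[
\bar f(t,\mu,\ell):=e^{-t}\big(\ell-z^0_t-\lambda_iF_i(a(\mu))\big),\qquad
\Psi_i(l):=\frac1{\nu(I_i)}\int_{I_i}\Big[\frac{\hat l_u-z^0_u}{\lambda_i}\Big]_1\nu(du).
\]
Let $(L,m)$ be a solution. Put $a:=a(m)$, so that $a_i=\E[\Psi_i(L)|\Gc]$, and $N^i_t:=\E[F_i(a)|\Fc_t]$. On $I_i$ define
\[
z_t:=z^0_t+\lambda_iN^i_t,\qquad \tilde z_t:=z^0_t+\frac{\lambda_i}{h_i}\int_{t-h_i}^tN^i_s\,ds .
\]
Both take values in $R_i$ on $I_i$, and $f^m(t,\ell)=e^{-t}(\ell-z_t)$. By the choice of $\lambda_i$, the adapted process $\tilde z$ is nondecreasing on $(0,T)$. Apply \eqref{eq:VI} with $s=0$ to the passage times of $\Lh$ and of $\tilde z$ above $\ell$. This gives
\begin{equation}\label{eq:proj}
\E\int_0^T(\Lh-z)\big(\one_{\{\Lh>\ell\}}-\one_{\{\tilde z>\ell\}}\big)d\nu\le0 .
\end{equation}

If $\ell$ lies in a gap between consecutive intervals $R_i$, then $\one_{\{\tilde z>\ell\}}=\one_{\{z>\ell\}}$. The integrand is then positive wherever the two indicators differ, so they agree a.e. Hence $\Lh\in R_i$ a.e.\ on $I_i\x\Om$, for every $i$. Integrating \eqref{eq:proj} over $\ell\in R_i$ now gives $\E\int_{I_i}(\Lh-z)(\Lh-\tilde z)d\nu\le0$. Therefore
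\[
\E\int_{I_i}(\Lh-z)^2d\nu\le\E\int_{I_i}(\tilde z-z)^2d\nu\le\lambda_i^2\int_{I_i}\big(\|N^i_t\|^2-\|N^i_{t-h_i}\|^2\big)dt\le\lambda_i^2h_i .
\]
So $\Psi_i(L)$ is within $\eps_i$ in $L^2$ of the $\nu$-average of $N^i$ over $I_i$. Conditioning on $\Gc$ gives \eqref{eq:system}.
\end{proof}

It remains to choose $F_i$ and $\eps_i$ such that \eqref{eq:system} has no solution. We set $F_i=0$ for indices that are not used.

\medskip\noindent\textbf{Step 1. Iterated expectations.}
Split the negative integers into consecutive blocks, the $n$-th having $n^2+1$ elements. Let $[\sigma_{n+1},\sigma_n)$ be the union of the corresponding intervals, so that $\sigma_n\downarrow0$. The seminorms
\[
D_n(x):=\|x-\E[x|\Fc_{\sigma_n}]\|=\dist(x,L^2(\Fc_{\sigma_n}))
\]
increase with $n$. For $i$ in block $n$,
\[
\|P_ix\|^2\le\langle P_ix,x\rangle\le\|x\|^2-D_n(x)^2,\qquad\|P_ix-x\|\le D_{n+1}(x).
\]
Enumerate the block as $i_1,i_2,\dots$. Put $x_j:=P_{i_j}\cdots P_{i_1}x$ and $Q_nx:=n^{-2}\sum_{j=1}^{n^2}x_j$. Since $D_n(x_j)^2\le\|x_j\|^2-\|x_{j+1}\|^2$ and $\|x_j-x\|\le jD_{n+1}(x)$, we obtain
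\begin{equation}\label{eq:Q}
D_n(Q_nx)\le\|x\|/n,\qquad\|Q_nx-x\|\le n^2D_{n+1}(x).
\end{equation}

Let $c_n(a):=n^{-2}\sum_{j=1}^{n^2}a_{i_j}$. Given a function $G$ of the same type as the $F_i$, we can \emph{use block $n$ for $G$}: set $F_{i_1}:=G$ and $F_{i_j}:=[a_{i_{j-1}}]_{\sup|G|}$ for $j\geq2$. With small tolerances $\eps_{i_j}$, system \eqref{eq:system} then forces $\|c_n(a)-Q_nG(a)\|$ to be as small as we prescribe.

Call a uniformly bounded sequence $(x_n)$ of $\Gc$-measurable variables \emph{public} if $D_k(x_n)\to0$ for each $k$. Lipschitz functions of public sequences are public. By \eqref{eq:Q}, $(Q_nx_n)$ is public for any $x_n\in\Bc(\Gc)$. Every weak limit point of a public sequence is measurable for $\Gc\cap\bigcap_k\Fc_{\sigma_k}=\Gc\cap\Fc_0$, and so it is constant. Thus
\begin{equation}\label{eq:mix}
x_n-\E[x_n]\to0\quad\text{weakly in }L^2,\text{ for every public sequence }(x_n).
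\end{equation}
We distinguish whether this convergence is always strong. The dichotomy is borrowed from the theory of strong ergodicity \cite{Sch}, and the use of iterated expectations to recover a mean from Samet \cite{Sam}.

\medskip\noindent\textbf{Step 2. The case where the convergence in \eqref{eq:mix} is always strong.}
Then $\sup_{x\in\Bc(\Gc)}\|Q_nx-\E[x]\|\to0$. By using a block of large index for $G$, we can therefore force $c_n(a)$ to be as close as we prescribe to the constant $\E[G(a)]$.

Let $V_n:=L^2(\Gc_n)$, for finite $\sigma$-fields $\Gc_n$ increasing to $\Gc$ up to null sets. Since $(\xi_n)$ is weakly null and $\|\xi_n\|\to\beta$, we may pass to a subsequence such that
\begin{equation}\label{eq:far}
\dist(x,V_n)\ge\beta/2\quad\text{for all $x$ in the segment }[\xi_n,\xi_{n+1}],\ n\ge1 .
\end{equation}
Let $K$ be the convex hull of the $\xi_n$, and let $\eps:=\beta/24$.

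We claim that there are linear operators $H_k$ and constants $b_k$, $k\ge0$, with $H_0=I$ and $b_0=1$, such that for all $x\in K$,
\begin{equation}\label{eq:inv}
H_kx=\E[\eta|\Gc]\text{ for some }\eta\in b_k\Bc(\Fc_{u_k}),\qquad\|H_kx-P_kH_{k+1}x\|\le\eps2^{-k}.
\end{equation}
Given $H_k$, put $H_{k+1}:=\sum_{j=0}^{p-1}(I-P_k)^jH_k$. The first property passes to $k+1$, because $H_{k+1}x$ is a fixed linear combination of the $P_k^jH_kx$. Next, $H_k-P_kH_{k+1}=(I-P_k)^pH_k$. For $\|y\|\le1$,
\[
\langle(I-P_k)^pH_kx,y\rangle\le b_k\big\|\E[(I-P_k)^py|\Fc_{u_k}]\big\|\le b_k\langle P_k(I-P_k)^{2p}y,y\rangle^{1/2}\le b_k(2p)^{-1/2}.
\]
The claim follows by taking $p$ large.

Let $0<\theta_1<\theta_2<\dots<\beta/4$. Let $\psi_n:\R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,\theta_n^2]$ and to $0$ on $[\theta_{n+1}^2,\infty)$. With $(e_j)$ an orthonormal basis of $V_n$, consider the number
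\[
g_n:=\psi_n\big(\dist(a_0,V_n)^2\big)=\psi_n\Big(\E[a_0^2]-\sum_j\E[a_0e_j]^2\Big).
\]
For each $n\ge1$, use new blocks for the finitely many functions $[a_0]_{b_1}^2$ and $[a_0]_{b_1}e_j$. Replace the expectations in $g_n$ by the corresponding block averages. This defines a continuous $\tilde g_n:\R^\Z\to[0,1]$. For $k\ge0$, set $\eps_k:=\eps2^{-k}$ and
\[
F_k(a):=\tilde g_{k+1}(a)H_{k+1}\xi_{k+1}+(1-\tilde g_{k+1}(a))[a_{k+1}]_{b_{k+1}} .
\]
As \eqref{eq:system} gives $|a_0|\le b_1$, the blocks and their tolerances can be chosen so that \eqref{eq:system} forces $\|\tilde g_{k+1}(a)-g_{k+1}\|\le\eps2^{-k}/(2b_{k+1})$.

Suppose that $a$ solves \eqref{eq:system}. Since $\dist(a_0,V_n)\downarrow0$, there is a first $N\geq1$ with $g_N>0$. Then $\dist(a_0,V_N)<\theta_{N+1}<\beta/4$, and $g_n=1$ for $n>N$. Put $\zeta_k:=\xi_{k+1}$ for $k\ge N$, and $\zeta_k:=g_N\xi_N+(1-g_N)\xi_{N+1}$ for $k<N$. Then $\zeta_k=g_{k+1}\xi_{k+1}+(1-g_{k+1})\zeta_{k+1}$ for all $k$. By \eqref{eq:system} and \eqref{eq:inv}, the errors $r_k:=\|a_k-H_k\zeta_k\|$ satisfy
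\[
r_k\le3\eps2^{-k}+(1-g_{k+1})r_{k+1}.
\]
The recursion stops at $k=N$, so $\|a_0-\zeta_0\|\le6\eps=\beta/4$. Hence $\dist(\zeta_0,V_N)<\beta/2$, contrary to \eqref{eq:far}.

\medskip\noindent\textbf{Step 3. The remaining case.}
Here we imitate Tsirelson's equation \cite{Tsi}. There is a public sequence whose laws converge to a law that is not a point mass. Compose it with the indicator of a half-line, chosen to have limit mass $p\in(0,1)$ and an endpoint of limit mass $0$. Approximation by Lipschitz functions shows that the resulting sequence $(\one_{C_n})$ is public. By \eqref{eq:mix}, it tends weakly to $p$.

For indices $n_1<\dots<n_j$ chosen successively large, the vector $(\one_{C_{n_1}},\dots,\one_{C_{n_j}})$ therefore takes each value with probability at most $2\max(p,1-p)^j$. Order its values and apply its distribution function to obtain $U_j\in[0,1]$. Then $U_j$ tends in law to the uniform distribution. Any map $\{0,1\}^j\to[0,1]$ extends to a $1$-Lipschitz function for the $\ell^1$-distance. So $D_j(U_j)\le\sum_iD_j(\one_{C_{n_i}})\le1/j$ if $n_1$ is large, and $(U_j)$ is public.

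Write $\ee(u):=\exp(2\pi\mathrm iu)$ and $\gamma_k:=2^{-k-2}$. Let $h_k:\R\to[0,1]$ be Lipschitz and $1$-periodic, with $h_k(u)=u$ on so large a part of $[0,1]$ that $v_k:=|\ee\circ h_k-\ee|^2$ has $\int_0^1v_k<\gamma_k^2$. Let $(w_i)$ be dense in $L^2(\Gc)$.

We choose new indices $n_1=1,j_1,n_2,j_2,\dots$ in this order. Write $Z_k:=\ee(U_{j_1}+\dots+U_{j_k})$. First take $j_k$ so large that, for all $i\le k$,
\[
\sup_{c\in\R}\E[v_k(U_{j_k}+c)]<\gamma_k^2,\qquad 2\pi n_k^2\Lip(h_k)D_{n_k+1}(U_{j_k})<\gamma_k,\qquad|\E[w_iZ_k]|<1/k .
\]
The last condition can be met because $\ee(U_j)\to0$ weakly, by \eqref{eq:mix}.

Again by \eqref{eq:mix}, for fixed $w\in L^2$ and Lipschitz $g$, the covariance of $w$ and $g(y)$ tends to $0$ uniformly over $y\in Q_n\Bc(\Gc)$ as $n\to\infty$. Approximating $v_k$ by trigonometric polynomials and using \eqref{eq:Q}, we can take $n_{k+1}>n_k$ so large that, for all $y\in Q_{n_{k+1}}\Bc(\Gc)$ and $i\le k$,
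\begin{equation}\label{eq:choice}
\E[v_k(U_{j_k}+y)]<\gamma_k^2,\quad 2\pi n_k^2D_{n_k+1}\big(h_k(U_{j_k}+y)\big)<\gamma_k,\quad|\E[w_iZ_k\ee(y)]|<1/k .
\end{equation}
By \eqref{eq:Q}, the first two bounds give $\|\ee(Q_{n_k}h_k(U_{j_k}+y))-\ee(U_{j_k})\ee(y)\|\le2\gamma_k$.

Use block $n_k$ for $G_k(a):=h_k(U_{j_k}+c_{n_{k+1}}(a))$. Suppose that $a$ solves \eqref{eq:system}, and put $y_k:=Q_{n_k}G_k(a)$. With suitable tolerances, $2\pi\Lip(h_k)\|c_{n_{k+1}}(a)-y_{k+1}\|\le\gamma_k$. Hence $\|\ee(y_k)-\ee(U_{j_k})\ee(y_{k+1})\|\le3\gamma_k$, and summation gives
\[
\|\ee(y_1)-Z_k\ee(y_{k+1})\|\le3/4,\qquad k\ge1 .
\]
By \eqref{eq:choice}, $Z_k\ee(y_{k+1})\to0$ weakly. So $1=\|\ee(y_1)\|\le3/4$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:weak}}

We discretize the common noise as in \cite{CDL}, and test optimality against continuous randomized stopping rules as in \cite{CDLt}.

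\medskip\noindent\textbf{Step 1. The extension.}
Choose finite $\sigma$-fields $\Gc_n\subset\Gc$ with $\E[\xi|\Gc_n]\to\E[\xi|\Gc]$ in $L^1$ for all integrable $\xi$. Theorem \ref{thm:main} gives a solution $(L^n,m^n)$ for $\Gc_n$. Put $p^n_q:=\E[m^n|\Fc_q]$ for rational $q\in[0,T)$. As in Step 4 of Section \ref{sec:suff}, the variables $W^n:=(L^n,m^n,(p^n_q)_q)$ are tight in a Polish space $\mathbb W$. Along a subsequence they converge stably to the canonical variable $W=(\Lt,m,(p_q)_q)$ on $\bar\Om:=\Om\x\mathbb W$, under some $\bar\P$.

Call a function on $\mathbb W$ \emph{$t$-observable} if it is a bounded continuous function of finitely many $p_q$ with $q\le t$, and of finitely many functions of $l$ in \eqref{eq:test} with horizon at most $t$. Let $\bar\Fc^0_t$ be generated by $\Fc_t$ and these functions, and let $\bar\F$ be the usual augmentation. Then $M_{\Lt}(s,t)$ is $\bar\Fc^0_t$-measurable, since its arctangent is a limit of local averages of the form \eqref{eq:test}.

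Let $\xi\in L^1(\Fc)$, $\eta\in\Bc(\Fc_t)$, $\zeta\in\Bc(\Gc)$, $g\in C_b(\Pc(E))$, $\varphi\in C_b(E)$, and let $h$ be $t$-observable. Then
\begin{gather*}
\E\big[(\xi-\E[\xi|\Fc_t])\eta h(W^n)\big]=0,\qquad\E\big[(\xi-\E[\xi|\Gc])\zeta g(m^n)\big]=0,\\
\E\big[\E[\zeta|\Gc_n]\,g(m^n)\big(m^n(\varphi)-\varphi(\Psi(L^n))\big)\big]=0 .
\end{gather*}
Pass to the limit and use the right-continuity of $\F$. With $\bar\Gc:=\Gc\vee\sigma(m)$, we obtain \eqref{eq:compat} and $m=\Lc(\Psi(\Lt)|\bar\Gc)$.

\medskip\noindent\textbf{Step 2. Identification of the signal.}
Let $L$ be a signal of $(Y^m,f^m)$ on the extension. We must show that $L=\Lt$ in $\U$. Put
\[
\vartheta_{s,\ell}(l):=\inf\{t>s^+:M_l(s,t)>\ell\}\wedge T.
\]
By Fubini's theorem, almost every $(s,\ell)$ has the following property. Almost surely, for a.e.\ $t\in(s^+,T)$ and each $l\in\{L,\Lt,L^1,L^2,\dots\}$, we have $(s,t)\in C_l$ and $M_l(s,t)\ne\ell$. Fix such a pair and drop it from the notation.

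By Lemma \ref{lem:U}, $\vartheta$ is a.s.\ continuous at $\Lt$. So $(W^n,\vartheta(L^n))$ converges stably to $(W,\vartheta(\Lt))$. Also $\vartheta(L^n)$ and $\vartheta(L)$ are the times $\tau_\ell$ of Lemma \ref{lem:regret}, started at $s^+$. Put
\[
Z_t(\mu):=\bar Y_t(\mu)-\int_t^T\bar f(u,\mu,\ell)du .
\]
This function is dominated by an integrable variable, jointly u.s.c.\ in $(t,\mu)$, continuous in $\mu$ and right-continuous in $t$.

Let $s^+<t_1<\dots<t_k=T$. For $i<k$, let $\phi_i(\om,w)$ be a finite sum of products of bounded $\Fc_{t_i}$-measurable variables and $t_i$-observable functions, truncated to $[0,1]$. Put $\phi_k:=1$ and $\pi_i:=\phi_i\prod_{j<i}(1-\phi_j)$. Stopping at $t_i$ with probability $\pi_i(W^n)$ is a mixture of $\F$-stopping times. By \eqref{eq:regret},
\[
\sum_i\E[\pi_i(W^n)Z_{t_i}(m^n)]\le\E[Z_{\vartheta(L^n)}(m^n)].
\]
In the limit, $\sum_i\bar\E[\pi_i(W)Z_{t_i}(m)]\le\bar\E[Z_{\vartheta(\Lt)}(m)]$.

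Let $\tau\ge s^+$ be an $\bar\F$-stopping time. The event $\{\tau<t_i\}$ belongs to $\bar\Fc^0_{t_i}$ up to a null set, so its indicator is an $L^1(\bar\P)$-limit of such $\phi_i$. Refining the grid and using right-continuity, we get $\bar\E[Z_\tau(m)]\le\bar\E[Z_{\vartheta(\Lt)}(m)]$. Thus the stopping time $\vartheta(\Lt)$ is optimal. Since $M_L(s,t)\ne\ell$ a.e., \eqref{eq:regret} gives $\vartheta(\Lt)=\vartheta(L)$ a.s. This holds for almost every $(s,\ell)$, so $M_{\Lt}=M_L$ a.e.\ and $d(\Lt,L)=0$.

\medskip\noindent\textbf{Step 3. The L\'evy case.}
Take $\Gc_n$ to be generated by sufficiently fine finite quantizations of the individual increments of the noise, along finite grids exhausting the dyadic times. Let $\varphi$ and $t$ be as in the statement, and let $q\in(t,T)$ be rational. For large $n$ the grid has a point $t'\in[t,q]$, and the later increments are independent of $\Fc_{t'}$. So $m^n(\varphi)$ is $\Fc_q$-measurable and equals $p^n_q(\varphi)$. In the limit $m(\varphi)=p_q(\varphi)$. Let $q\downarrow t$ to conclude. \qed

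\appendix

\section{Bank--El Karoui's representation theorem}\label{app:BEK}

A pair $(Y,f)$ is admissible under the following conditions. The process $Y$ is optional and of class (D), with $Y_T=0$. It satisfies $\limsup_n\E[Y_{\tau_n}]\le\E[Y_\tau]$ whenever the stopping times $\tau_n$ announce $\tau$ or converge to $\tau$ from above. The field $f$ is continuous and strictly increasing from $-\infty$ to $\infty$ in $\ell$. For each $\ell$ it is progressively measurable, with $\E\int_0^T|f(t,\ell)|dt<\infty$.

\begin{theorem}[\cite{BK,BF,BB}]
Every admissible pair has a signal. That is, there is an optional process $L$ with extended real values such that, for all $\tau\in\Tc$, the function $\one_{\{t>\tau\}}f(t,\sup_{[\tau,t)}L)$ is $dt\otimes\P$-integrable and \eqref{eq:BEK} holds.
\end{theorem}

\section{Fixed-point theorems and stable convergence}

Let $K$ be a nonempty convex subset of a Hilbert space. For a bounded set $S$, let $\chi(S)$ be the infimum of the radii $r$ such that finitely many balls of radius $r$ cover $S$.
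\begin{itemize}
\item (Schauder; see \cite{GD}.) A continuous map of $K$ into a compact subset of $K$ has a fixed point.
\item (Browder and Darbo; see \cite{GD,BG}.) Let $K$ be closed and bounded, and let $\Gamma:K\to K$ be continuous. Then $\Gamma$ has a fixed point if it is $1$-Lipschitz, or if $\chi(\Gamma(S))\le c\chi(S)$ for some $c<1$ and all $S\subset K$.
\item (Lin and Sternfeld \cite{LS}.) If $K$ is closed and not compact, some Lipschitz map $K\to K$ has no fixed point.
\end{itemize}

Let $(W^n)$ be tight in a Polish space $\mathbb W$. By \cite{JM}, a subsequence converges \emph{stably}: for some probability $\bar\P$ on $\Om\x\mathbb W$, we have $\E[\xi h(W^n)]\to\bar\E[\xi h(W)]$ for all bounded measurable $\xi$ and all $h\in C_b(\mathbb W)$. Along it, $\limsup_n\E[G(\cdot,W^n)]\le\bar\E[G]$ for every bounded measurable $G$ that is u.s.c.\ in its second variable. By truncation, it suffices that $|G|$ be dominated by an integrable function of $\om$.

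\section{On the space $\U$}

The following facts are classical \cite{Ver}. We include a proof for the metric used here.

\begin{lemma}\label{lem:U}
$(\U,d)$ is a compact metric space. For $l\in\U$, the set
\[
C_l:=\Big\{(s,t)\in\Delta:M_l(s,t)=\lim_{h\downarrow0}M_l(s-h,t+h)\Big\}
\]
has full Lebesgue measure in $\Delta$. If $l^n\to l$, then $M_{l^n}\to M_l$ on $C_l$. In particular $\hat l^n_t\to\hat l_t$ at the continuity points $t\in(0,T)$ of $\hat l$.
\end{lemma}

\begin{proof}
The value $M_l(s,t)$ is the supremum of $M_l(s',t')$ over the points with $s<s'<t'<t$ in any dense subset of $\Delta$. Also $l_r=\inf_{s<r<t}M_l(s,t)$. Hence $d$ is a metric. By monotonicity, $\Delta\setminus C_l$ meets each line $s+t=c$ in a countable set, so it is null.

Given $(l^n)$, take a subsequence along which $M_{l^n}$ converges to some $N$ at the rational points of $\Delta$. The function $l_r:=\inf_{s<r<t}N(s,t)$ is u.s.c., and $M_l\le N$. Let $(s',t')\in\Delta$ be rational with $s<s'<t'<t$, and let $c>M_l(s,t)$. The compact set $[s'\vee0,t']$ is covered by finitely many rational intervals for which $N<c$, so $N(s',t')\le c$. It follows that, for small $h>0$,
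\[
M_l(s,t)\le\liminf_nM_{l^n}(s,t)\le\limsup_nM_{l^n}(s,t)\le M_l(s-h,t+h).
\]
So the subsequence converges on $C_l$, and hence for $d$. Applying this to every subsequence of a $d$-convergent sequence proves the remaining assertions.
\end{proof}

\end{document}
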